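\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimuB}{\overline{\dim}_{\mathrm B}}
\newcommand{\Mn}{\widetilde M_n}
\DeclareMathOperator{\hid}{hid}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\title{Quantitative overlap bounds and generalized Assouad dimensions}
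\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a quantitative form of Shmerkin's theorem on slices and overlaps. If $F$ is a $\times m$-invariant set of dimension less than one, then the part of $F$ within $m^{-n}$ of any hyperplane with a fixed Diophantine normal is covered by $\exp(Cn/(\log n)^c)$ balls of radius $m^{-n}$. The same bound holds for the number of overlapping cylinders in a self-similar set of dimension less than one with ratio $1/m$ and Diophantine translations. It follows that the $\phi$-Assouad dimension of such a set equals its Hausdorff dimension as soon as $\phi(R)(\log\log(1/R))^c\to\infty$.

We show that each of these statements is optimal up to the value of $c$. Finally, we answer a question of Banaji, Rutar \& Troscheit by constructing a self-similar set for which no single rate window interpolates between the Hausdorff and Assouad dimensions.
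\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A basic problem about a self-similar set with overlaps is to determine how many of its pieces can pile up in one place. When the set is a projection of a higher-dimensional self-similar set, this is the same as determining the size of the largest slice. A theorem of Shmerkin \cite{Shm}, which followed Hochman's work on dimension \cite{Hoc}, states that piles have subexponential size if the system is exponentially separated and has dimension less than one. The theorem comes with no rate.

In this article we obtain a rate, and show that it has the correct form, in the classical setting of $\times m$-invariant sets. This setting contains the projections of Sierpi\'nski gaskets and carpets, and the sums and intersections of missing-digit sets.

\subsection{Overlap counts and generalized Assouad dimensions}
Fix an integer $m\ge2$ and a finite set $\mathcal D\subset\R$ of \emph{digits}. Let $K$ be the attractor of the maps $x\mapsto x/m+b$, $b\in\mathcal D$. We write $\Mn$ for the maximum over $x\in K$ of the number of distinct $n$-fold compositions $g$ for which $g(K)$ meets $B(x,m^{-n})$. Boundedness of $\Mn$ is the weak separation condition. When it fails, the Assouad dimension $\dimA K$ equals $1$ \cite{FHOR}.

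The scales responsible for this jump are detected by the generalized Assouad dimensions \cite{FY,GHM,BRT}. Call $\phi\colon(0,1)\to(0,\infty)$ a \emph{dimension function} if, as $R$ decreases to $0$, $\phi(R)$ is non-increasing and $\phi(R)\log(1/R)$ increases to infinity. With $N_r$ denoting covering numbers, put
\[
\dimA^\phi K=\limsup_{R\to0}\frac{\log\sup_{x\in K}N_{R^{1+\phi(R)}}(K\cap B(x,R))}{\phi(R)\log(1/R)}.
\]
The family $\{\phi/\alpha:\alpha>0\}$ is the \emph{rate window} of $\phi$. Constant functions give the Assouad spectrum. Banaji, Rutar \& Troscheit \cite[Proposition 4.1]{BRT} observed that
\begin{equation}\label{e:brt}
\log\Mn=o\bigl(n\phi(m^{-n})\bigr)\quad\Longrightarrow\quad\dimA^\phi K=\dimH K.
\end{equation}
In \cite[\S1.4.2]{BRT} they raised the problem of bounding $\Mn$ polynomially for a specific example. They also asked whether the passage from $\dimH K$ to $\dimA K$ always takes place within one rate window.

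The bound $\log\Mn=o(n)$ from \cite{Shm} handles constant $\phi$; see \cite[Theorem 7.3.1]{Fra}, and \cite{BF} for some systems with exact overlaps. Slicing theorems of the same kind are proved in \cite{Wu,Aus,CoS,SU}, and the exact overlaps conjecture on the line was recently settled in \cite{OAI,KK}. In all of these results the error in the exponent is an unspecified $o(n)$. Yu \cite{Yu} has finer information for small sets in two independent bases. We are not aware of an earlier explicit rate in the setting considered here.

\subsection{Main results for general sets}
A vector $\theta\in\R^d$ is \emph{Diophantine} if there are $c_\theta,\kappa>0$ with
\begin{equation}\label{e:dio}
|\theta\cdot a|\ge c_\theta\|a\|_\infty^{-\kappa}\qquad\text{for all }a\in\Z^d\setminus\{0\}.
\end{equation}
This holds for almost every $\theta$, and whenever the entries are algebraic and linearly independent over $\mathbb Q$. We identify $\R^d/\Z^d$ with $[0,1)^d$.

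\begin{itheorem}\label{t:slice}
Let $F\subset\R^d/\Z^d$ be closed and invariant under $x\mapsto mx$, with $\dimuB F<1$. Let $\theta$ be Diophantine. Then there are $C,c>0$ such that for all $n\ge2$ and $y\in\R$,
\[
N_{m^{-n}}\bigl(\{x\in F:|\theta\cdot x-y|\le m^{-n}\}\bigr)\le\exp\Bigl(\frac{Cn}{(\log n)^c}\Bigr).
\]
\end{itheorem}

For example, consider the positive integers $b\le N$ such that $b$ and $\lfloor b\sqrt2\rfloor$ both use only the digits $0$ and $1$ in base $5$. For large $N$ there are at most $N^{C/(\log\log N)^c}$ of them, whereas \cite{Shm} gives $N^{o(1)}$.

Call $\mathcal D$ \emph{Diophantine} if a basis of the additive group it generates is a Diophantine vector. Every set of algebraic numbers is Diophantine, and exact overlaps are allowed.

\begin{icorollary}\label{c:ifs}
Suppose $\mathcal D$ is Diophantine and $\dimH K<1$. Then there are $C,c>0$ such that $\log\Mn\le Cn/(\log n)^c$ for all $n\ge2$. Moreover, $\dimA^\phi K=\dimH K$ for every dimension function with $\phi(R)(\log\log(1/R))^c\to\infty$.
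\end{icorollary}

The proofs occupy Sections \ref{s:sums} and \ref{s:periods}. They are based on \emph{approximate periods}: a period of a random variable $\xi$ is a random variable $Y$, nearly independent of $\xi$, such that $\xi+Y$ has the law of $\xi$. A large pile produces a first period. We show that any period can be traded for one with more entropy per scale, at a cost which is polynomial in the gain. Since entropy per scale is bounded, this cannot go on for long.

Several ingredients come from earlier work. Adding conditional variances and applying the Berry--Esseen theorem is a step in Hochman's inverse theorem \cite{Hoc}, and variance summation is central to \cite{KK}. Near-independence of long blocks is exploited in \cite{JR,Aus}. Our choice of scale is an entropy decrement argument as in \cite{Tao}, and almost-periods are familiar from \cite{CrS}. Shmerkin's theorem itself is used at one fixed scale. As far as we know, the amplification step, Proposition \ref{p:amplify}, is new.

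\subsection{Main results for specific sets}
One might expect the true size of $\Mn$ to be polynomial. It is not: neither conclusion of Corollary \ref{c:ifs} can hold with $c>1$ in general, and hence neither can Theorem \ref{t:slice}.

\begin{itheorem}\label{t:sharp}\leavevmode
\begin{enumerate}
\item[(i)] Let $m\ge4$ and $\tau=\sum_{k\ge0}m^{-2^k}$. Then $\mathcal D=\{0,1,\tau\}$ is Diophantine, $\dimH K<1$, and $\log\Mn\gtrsim n/\log n$ for all large $n$.
\item[(ii)] For $m=10$ there are a Diophantine digit set with $\dimH K<1$ and a constant $c_0>0$ such that $\dimA^\phi K=1$ for every dimension function with $\limsup_{R\to0}\phi(R)\log\log(1/R)<c_0$.
\end{enumerate}
\end{itheorem}

The polynomial bound also fails for the example in \cite{BRT}; see Remark \ref{r:brt}. Our last result answers the question on rate windows in the negative.

\begin{itheorem}\label{t:window}
Let $m=11$, $\tau=\prod_{k\ge1}(1-m^{-2^{2^k}})$ and $\mathcal D=\{0,1,\tau,1+\tau\}$. Then $\dimH K=\log_{11}4$ and $\dimA K=1$. If a dimension function $\phi$ satisfies $\dimA^\phi K<\log_{11}6$, then
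\[
\dimA^{\phi/\alpha}K\le\log_{11}10\qquad\text{for every }\alpha>0.
\]
In particular, no rate window interpolates between $\dimH K$ and $\dimA K$.
\end{itheorem}

Theorems \ref{t:sharp} and \ref{t:window} are proved in Section \ref{s:examples}. Our exponent $c$ is small and depends on the system, and we do not treat contraction ratios other than $1/m$. In particular, we do not settle the conjecture that every self-similar subset of $\R$ has constant Assouad spectrum \cite[Question 17.5.3]{Fra}.

\begin{question}
Does Theorem \ref{t:slice} hold with $c=1$? Does Corollary \ref{c:ifs} extend to all self-similar sets in $\R$ with algebraic parameters?
\end{question}

\section{Entropy of sums of random words}\label{s:sums}
\subsection{Words and entropy}
In this section and the next, fix a Diophantine $\theta$ and a set
\[
\cB\subset\{0,\dots,m-2\}^d\qquad\text{with}\qquad\#\cB=m^s,\quad 0<s<1.
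\]
Logarithms and entropies are taken to base $m$. Implicit constants may depend on $m$, $\cB$ and $\theta$. For an interval of integers $J=(a,b]$ and a word $u\in\cB^J$, put
\[
V(u)=\sum_{j\in J}m^{-j}u_j,\qquad X(u)=\theta\cdot V(u).
\]
Thus $|X(u)|\le C_1m^{-a}$, where $C_1=\max\{1,\|\theta\|_1\}$. Write $[x]_j=m^{-j}\lfloor m^jx\rfloor$ and
\[
M_n=\max_y\#\{u\in\cB^{(0,n]}:[X(u)]_n=y\}.
\]
We will deduce Theorem \ref{t:slice} from the following estimate.

\begin{proposition}\label{p:main}
There is $c>0$ such that $\log M_n\lesssim n/(\log n)^c$ for all $n\ge2$.
\end{proposition}

Recall that an equicontractive system is \emph{exponentially separated} if, for some $C$ and infinitely many $n$, distinct words of length $n$ have translation parts at least $e^{-Cn}$ apart. Suppose such a system has similarity dimension $s_0$. Hochman \cite[Corollary 1.2]{Hoc} proved that its attractor has dimension $\min\{1,s_0\}$. Shmerkin \cite[Theorem 6.2 and Lemma 1.7]{Shm} proved that if $s_0\le1$, then its uniform self-similar measure $\mu$ satisfies $\mu(B(x,R))\lesssim_\varepsilon R^{s_0-\varepsilon}$ for all $\varepsilon>0$.

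By \eqref{e:dio}, the maps $x\mapsto(x+\theta\cdot b)/m$, $b\in\cB$, are exponentially separated. Hence
\begin{equation}\label{e:shm}
\log M_n=o(n).
\end{equation}

All random variables below take finitely many values. We write $H$ for entropy, $I$ for mutual information, $\KL$ for relative entropy, and $H_j(U)=H([U]_j)$. We use two standard facts without comment. First, if $|U-U'|\le Rm^{-j}$ with $R\ge1$, then $H([U]_j\mid[U']_j)\le\log R+O(1)$. Second, $H_j(U\pm U')\le H_j(U)+H_j(U')+O(1)$.

\begin{lemma}\label{l:local}
There is $C_*$, depending only on $m$ and $C_1$, such that the following holds for every integer $D\ge1$. Let $P$ and $Q$ be laws of $(U_1,\dots,U_k)\in[-C_1,C_1]^k$ with $\KL(P\|Q)\le D^{-2}$. Suppose that under $Q$ the $U_i$ are independent and $\sum_i\Var U_i\ge m^{2D}$. If $(U_i)$ has law $P$ and $|Z-z-\sum_iU_i|\le C_1$ for a constant $z$, then
\[
H([Z]_0\mid[Z]_{-D})\ge D-C_*.
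\]
\end{lemma}
\begin{proof}
The conditional entropy in question is $H_0(Z)-H_{-D}(Z)$. At the cost of $O(1)$ we may therefore take $Z=z+\sum_iU_i$.

Work first under $Q$. Choose a set of indices whose variances have sum in $[m^{2D},m^{2D}+C_1^2]$, and condition on the other $U_i$. By the Berry--Esseen theorem, each unit interval now has probability $O(m^{-D})$, so $H_0(Z)\ge D-O(1)$. Since $m^{-D}Z$ has bounded variance, $H_{-D}(Z)=O(1)$. Conditioning cannot increase conditional entropy, so the bound holds under $Q$.

By Pinsker's inequality, $P=(1-\pi)P_0+\pi P_1$ and $Q=(1-\pi)P_0+\pi Q_1$ for some laws $P_0,P_1,Q_1$ and some $\pi=O(1/D)$. Regard $H([Z]_0\mid[Z]_{-D})$ as a function $\Psi$ of the law. It is concave and takes values in $[0,D]$. Thus $\Psi(P)\ge(1-\pi)\Psi(P_0)$, while $\Psi(Q)\le(1-\pi)\Psi(P_0)+\pi D+\log2$. Hence $\Psi(P)\ge\Psi(Q)-O(1)$.
\end{proof}

\subsection{Active windows}
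Define $\rho\in(0,1)$, $L$ and $\delta$ by
\begin{equation}\label{e:constants}
(1-\rho)^5=s,\qquad L=\lceil\kappa\rceil+2,\qquad\delta=\frac{\rho(1-\rho)^2}{16dL}.
\end{equation}
Let $\ell$ be either a coordinate functional on $\R^d$ or the functional $x\mapsto\theta\cdot x$, which we also call $\theta$. Two blocks $v,v'\in\cB^{(a,a+D]}$ are \emph{$\ell$-separated} if
\[
|\ell V(vx)-\ell V(v'x')|\ge m^{-a-D-1}
\]
for all finite, possibly empty, continuations $x,x'$.

Because the digit $m-1$ is excluded, any two distinct blocks are separated by some coordinate. Each block fails to be $\theta$-separated from at most $O(M_D)$ blocks, with a constant independent of $D$. Using \eqref{e:shm}, we fix $D\ge C_*/\rho$ so large that this number is at most $m^{\delta D/2-1}$. From now on, implicit constants may depend on $D$.

Let $t_0<t$ be non-negative multiples of $D$, and divide $(t_0,t]$ into \emph{windows} $(a,a+D]$. Let $(u,u^*)$ be a random pair of words in $\cB^{(t_0,t]}$. Its \emph{history} at $a$ consists of the whole of $u$ together with $u^*|_{(t_0,a]}$. Let $\nu_a$ be the conditional law of $u^*|_{(a,a+D]}$ given this history, and let $h_a$ be the entropy of $\nu_a$. Both are random, and
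\begin{equation}\label{e:chain}
0\le h_a\le sD,\qquad\E\sum_ah_a=H(u^*\mid u).
\end{equation}

\begin{definition}
The window $(a,a+D]$ is \emph{$(\ell,p)$-active} if two independent samples from $\nu_a$ are $\ell$-separated with probability at least $p$. This event is determined by the history at $a$.
\end{definition}

\begin{lemma}\label{l:active}
There is $c_1>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $h_a\ge h>0$, the window is $(\ell,c_1h^2)$-active for some coordinate $\ell$.
\item[(ii)] If $h_a>\delta D$, the window is $(\theta,\delta/2)$-active.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $1-x$ be the mass of the largest atom of $\nu_a$. Then
\[
h\le-x\log x-(1-x)\log(1-x)+xD\lesssim\sqrt x.
\]
Two independent samples differ with probability at least $x$, so one coordinate separates them with probability at least $x/d$.

For (ii), fix a block and let $x$ be the $\nu_a$-mass of the blocks which are $\theta$-separated from it. Then $\delta D<h_a\le\log2+(\delta D/2-1)+xD$, so $x\ge\delta/2$.
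\end{proof}

The next result shows that adding nearly independent copies turns each active window into almost $D$ units of entropy, however little entropy it had before. The factor $\Gamma$ accounts for the possibility that different copies are active in different windows.

\begin{proposition}\label{p:spread}
Fix $\ell$ and $p\in(0,1]$, and let $E>0$ be the expected number of $(\ell,p)$-active windows of $(u,u^*)$. Let $(u_i,u_i^*)_{i\ge1}$ be a sequence of copies of $(u,u^*)$ whose law is invariant under shifting $i$ by $2$. Suppose each pair has mutual information at most $\gamma$ with the collection of earlier pairs. Put
\[
S_k=\sum_{i=1}^k(-1)^{i-1}\bigl(V(u_i^*)-V(u_i)\bigr).
\]
Then there are $\Gamma\in[1,t/(DE)]$ and an integer $k\lesssim\Gamma^2p^{-2}$ such that
\[
H_t(\ell S_k)\ge(1-\rho)^2\,\Gamma DE-O(k^2\gamma).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: many copies are active together.}
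Let $k_1=\lceil2m^{4D+2}/p\rceil$ and $q=(2\lceil k_1/\rho\rceil)^2$. Let $E(k)$ be the expected number of windows which are active for at least one of the first $k$ pairs. Since $E(1)=E$ and $E(k)\le t/D$, there is a least $j\ge0$ with $E(q^{j+1})\le q^{1/2}E(q^j)$. Set $\Gamma=q^{j/2}$ and $k=q^{j+1}$. Then $\Gamma E\le E(q^j)\le t/D$ and $k=\Gamma^2q\lesssim\Gamma^2p^{-2}$.

Divide the first $k$ pairs into $q$ consecutive groups of size $q^j$. These groups have the same law, since $q$ is even. Let $n_a\le q$ count the groups containing a pair which is active in $(a,a+D]$. Then $\E\sum_an_a=qE(q^j)$. The terms with $n_a<k_1$ contribute at most
\[
k_1E(k)\le k_1q^{1/2}E(q^j)\le\rho qE(q^j).
\]
It follows that
\begin{equation}\label{e:together}
\E\,\#\{a:n_a\ge k_1\}\ge(1-\rho)E(q^j)\ge(1-\rho)\Gamma E.
\end{equation}

\emph{Step 2: the copies are nearly independent in most windows.}
Let $\mathcal F_a$ consist of all $k$ histories at $a$. Consider the joint law of the $k$ blocks $u_i^*|_{(a,a+D]}$ given $\mathcal F_a$. Let $\Delta_a\ge0$ be its expected relative entropy with respect to the product of the laws of these blocks, each conditioned on its own history only. The joint law of the $k$ pairs has relative entropy at most $k\gamma$ with respect to the product of its marginals. By the chain rule, $\sum_a\Delta_a\le k\gamma$.

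Let $v_i$ be the restriction of $u_i^*$ to $(a,\min\{a+kD,t\}]$. Let $P_a$ be the joint law of $v_1,\dots,v_k$ given $\mathcal F_a$, and let $Q_a$ be the product of their laws given their own histories. Again by the chain rule, $\E\KL(P_a\|Q_a)$ is a sum of at most $k$ consecutive terms $\Delta_{a'}$. Hence
\begin{equation}\label{e:bad}
\E\,\#\{a:\KL(P_a\|Q_a)>D^{-2}\}\le D^2k^2\gamma.
\end{equation}

\emph{Step 3: counting entropy.}
Fix $a$ and a value of $\mathcal F_a$ for which $n_a\ge k_1$ and $\KL(P_a\|Q_a)\le D^{-2}$. Put $U_i=(-1)^{i-1}m^a\ell V(v_i)$. Under $Q_a$ these variables are independent, and each active pair has $\Var U_i\ge\frac p2m^{-2D-2}$. So the variances sum to at least $m^{2D}$. Also, $m^a\ell S_k$ differs from a constant plus $\sum_iU_i$ by at most $C_1km^{-kD}\le C_1$.

Lemma \ref{l:local} now shows that, for this value of $\mathcal F_a$, the entropy of $[\ell S_k]_a$ given $[\ell S_k]_{a-D}$ is at least $D-C_*\ge(1-\rho)D$. For all other values it is non-negative. Since
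\[
H_t(\ell S_k)\ge\sum_aH\bigl([\ell S_k]_a\bigm|[\ell S_k]_{a-D},\mathcal F_a\bigr),
\]
the result follows from \eqref{e:together} and \eqref{e:bad}.
\end{proof}

\section{Approximate periods}\label{s:periods}
\subsection{Regular words and their periods}
Let $n_0$ be a positive multiple of $D$, and let $T$ be a multiple of $n_0$.

\begin{definition}\label{d:regular}
A random word $\omega\in\cB^{(0,T]}$ is \emph{$\eta$-regular with step $n_0$} if the following holds for all multiples $t_0<t$ of $n_0$ in $[0,T)$. Writing $\omega'=\omega|_{(t_0,t]}$, $\omega''=\omega|_{(t,T]}$ and $X=X(\omega'\omega'')$,
\begin{equation}\label{e:regular}
I(\omega';\omega'')\le\eta\qquad\text{and}\qquad I\bigl(\omega';[X]_T\bigm|[X]_t\bigr)\le\eta.
\end{equation}
\end{definition}

Fix such a word, with $\eta\ge1$.

\begin{definition}
Let $t_0<T$ be a multiple of $n_0$. A \emph{period starting at $t_0$} is a pair $(\xi,\xi^*)$ of random variables, each with the law of $[X(\omega|_{(t_0,T]})]_T$. Its \emph{increment} is $Y=\xi^*-\xi$ and its \emph{cost} is $I(\xi;Y)$.

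Given $(\xi,\xi^*)$, draw words $w$ and $w^*$ independently from the law of $\omega|_{(t_0,T]}$, conditioned on $[X(w)]_T=\xi$ and on $[X(w^*)]_T=\xi^*$ respectively. For $t_0<t<T$, let $u,u^*$ be their restrictions to $(t_0,t]$. The \emph{size} of the period at $t$ is $H(u^*\mid u)$.
\end{definition}

Both $w$ and $w^*$ have the law of $\omega|_{(t_0,T]}$. Since $H(\xi\mid Y)=H(\xi^*\mid Y)$, the cost is equal to each of $I(\xi^*;Y)$, $I(w;Y)$ and $I(w^*;Y)$. The size at $t$ is at most $t$. Moreover, $u$ and $u^*$ determine $[Y]_t$ up to $O(1)$ possibilities, so
\begin{equation}\label{e:size}
H(u^*\mid u)\ge H([Y]_t\mid w)-O(1)\ge H_t(Y)-I(\xi;Y)-O(1).
\end{equation}

The next lemma makes two new periods out of one. The first simply repeats the increment. The second keeps only the part of the increment which the digits up to $t$ fail to absorb.

\begin{lemma}\label{l:compose}
Consider a period starting at $t_0$ with cost at most $\gamma$, where $\gamma\ge\eta$. Let $t\in(t_0,T)$ be a multiple of $n_0$, and let $(u,u^*)$ be as above. There is a sequence $(u_i,u_i^*)$ satisfying the hypotheses of Proposition \ref{p:spread}, with $O(\gamma)$ in place of $\gamma$, and with the following property. For each $k$ there are periods starting at $t_0$ and at $t$, both of cost $O(k\gamma)$, whose respective increments $Y^{(k)}$ and $e^{(k)}$ satisfy
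\begin{equation}\label{e:identity}
Y^{(k)}-e^{(k)}=\theta\cdot S_k+O(km^{-T})\qquad\text{and}\qquad e^{(k)}=O(km^{-t}).
\end{equation}
\end{lemma}
\begin{proof}
Write $w=uv$ and $w^*=u^*v^*$. Put $\chi=[X(v)]_T$, $\chi^*=[X(v^*)]_T$ and $e=\chi^*-\chi$. Then
\begin{equation}\label{e:one-step}
Y-e=\theta\cdot\bigl(V(u^*)-V(u)\bigr)+O(m^{-T}),\qquad e=O(m^{-t}).
\end{equation}
We first show that $W=(Y,u,u^*,e)$ is nearly independent of $v$. By \eqref{e:regular},
\[
I(Y,u;v)=I(u;v)+I(Y;v\mid u)\le\eta+\gamma.
\]
The pair $(Y,u)$ determines $[\xi^*]_t$ up to $O(1)$ possibilities. The pair $(Y,w)$ determines $\xi^*$, and is independent of $u^*$ given $\xi^*$. Therefore
\begin{align*}
I(u^*;v\mid Y,u)&=H(u^*\mid Y,u)-H(u^*\mid Y,w)\\
&\le H(u^*\mid[\xi^*]_t)-H(u^*\mid\xi^*)+O(1)\le\eta+O(1),
\end{align*}
by the second part of \eqref{e:regular}. Finally, $H(e\mid Y,u,u^*)=O(1)$ by \eqref{e:one-step}. So $I(W;v)=O(\gamma)$, and by symmetry $I(W;v^*)=O(\gamma)$.

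Let $(\bar\xi,\bar\xi^*)$ be a second copy of $(\xi,\xi^*)$ with the same increment $Y$, and independent of everything else given $Y$. Put $\zeta=(\bar\xi,\chi)$ and $\zeta^*=(\bar\xi^*,\chi^*)$. Then $\zeta^*-\zeta=(Y,e)$, and
\[
I(W;\zeta)\le I(W;\chi)+I(W,\chi;\bar\xi)=I(W;\chi)+I(Y;\bar\xi)=O(\gamma).
\]
In the same way $I(W;\zeta^*)=O(\gamma)$.

Now run this coupling alternately forwards and backwards. Let $\zeta_0$ have the law of $\zeta$. Given $\zeta_{i-1}$, draw $(\zeta_i,W_i)$ independently of the past, so that
\[
(\zeta_{i-1},\zeta_i,W_i)\sim(\zeta,\zeta^*,W)\quad(i\text{ odd}),\qquad
(\zeta_i,\zeta_{i-1},W_i)\sim(\zeta,\zeta^*,W)\quad(i\text{ even}).
\]
The law of the sequence $W_i=(Y_i,u_i,u_i^*,e_i)$ is invariant under shifting by $2$. By the Markov property,
\[
I(W_i;\zeta_0,W_1,\dots,W_{i-1})\le I(W_i;\zeta_{i-1})=O(\gamma).
\]
This verifies the hypotheses of Proposition \ref{p:spread}. It also gives $I(\zeta_0;W_1,\dots,W_k)=O(k\gamma)$.

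The first coordinates of $\zeta_0$ and $\zeta_k$ form a period starting at $t_0$, and the second coordinates form a period starting at $t$. Their increments are $Y^{(k)}=\sum_{i\le k}(-1)^{i-1}Y_i$ and $e^{(k)}=\sum_{i\le k}(-1)^{i-1}e_i$, so both have cost $O(k\gamma)$. Summing \eqref{e:one-step} gives \eqref{e:identity}.
\end{proof}

\subsection{Amplification}
We now come to the main step. If most of the size of a period lies in windows of high entropy, then repeating the period gains a factor of nearly $1/s$. Otherwise the vector $S_k$ has far more entropy than the period. The Diophantine condition makes all of that entropy visible on the line, at a deeper scale.

\begin{proposition}\label{p:amplify}
There are $A\ge1$ and $G_0>1$ with the following property. Let $t_0<t$ be multiples of $n_0$ with $Lt<T$, and let $\beta\in(0,1]$. Suppose a period starting at $t_0$ has size at least $\beta t$ at $t$ and cost at most $\gamma$, where
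\begin{equation}\label{e:small-cost}
\eta\le\gamma\le(\beta/2)^At.
\end{equation}
Then there are $G\ge G_0$, $t'\in\{t,Lt\}$, and a period which has size at least $G\beta t'$ at $t'$ and cost at most $G^A\gamma$.
\end{proposition}
\begin{proof}
Let $(u,u^*)$ be the associated pair of words on $(t_0,t]$, and use the sequence and the periods given by Lemma \ref{l:compose}. In both cases below we will have $k\lesssim\beta^{-8}$. By \eqref{e:small-cost}, for $A$ sufficiently large every error term $O(k^2\gamma)$ is then at most $\rho\beta t$. For the same reason $k\le t$, and $t\ge2^A$ is as large as we wish. Recall from \eqref{e:chain} that $\E\sum_ah_a\ge\beta t$.

\emph{Case 1: $\E\sum_ah_a\mathbf 1_{\{h_a>\delta D\}}\ge(1-\rho)\beta t$.}
Since $h_a\le sD$, Lemma \ref{l:active}(ii) shows that the expected number of $(\theta,\delta/2)$-active windows is at least $(1-\rho)\beta t/(sD)$. Proposition \ref{p:spread} and \eqref{e:constants} give $1\le\Gamma\lesssim\beta^{-1}$ and $k\lesssim\Gamma^2$ with
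\[
H_t(\theta\cdot S_k)\ge(1-\rho)^{-2}\Gamma\beta t-O(k^2\gamma).
\]
By \eqref{e:identity}, the same bound holds for $H_t(Y^{(k)})$. By \eqref{e:size}, the period with increment $Y^{(k)}$ has size at $t$ at least
\[
(1-\rho)^{-2}\Gamma\beta t-\rho\beta t\ge(1-\rho)^{-1}\Gamma\beta t.
\]
Take $G=\Gamma/(1-\rho)$ and $t'=t$.

\emph{Case 2: $\E\sum_ah_a\mathbf 1_{\{h_a\le\delta D\}}\ge\rho\beta t$.}
Let $E_h=\E\,\#\{a:h_a\ge h\}$, so that $\int_0^{\delta D}E_h\,dh\ge\rho\beta t$. Since $\int_0^{\delta D}(\delta D/h)^{1/2}\,dh=2\delta D$, there is $h\in(0,\delta D]$ with
\[
E_h\ge\frac{\rho\Lambda\beta t}{2\delta D},\qquad\text{where }\Lambda=(\delta D/h)^{1/2}\ge1.
\]
By Lemma \ref{l:active}(i), there are $p\gtrsim\Lambda^{-4}$ and a coordinate $\ell$ for which the expected number of $(\ell,p)$-active windows is at least $E_h/d$. Proposition \ref{p:spread} and the choice of $\delta$ give $\Gamma\ge1$ and $k\lesssim\Gamma^2\Lambda^8$, with $\Gamma\Lambda\lesssim\beta^{-1}$, such that
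\[
H(S_k)\ge H_t(\ell S_k)\ge8L\,\Gamma\Lambda\beta t-O(k^2\gamma).
\]
The vector $S_k$ lies in $m^{-t}\Z^d\cap[-k,k]^d$. By \eqref{e:dio}, distinct points of this set have images under $\theta$ at distance at least $c_\theta m^{-t}(2km^t)^{-\kappa}\ge m^{-Lt}$. Hence $H_{Lt}(\theta\cdot S_k)=H(S_k)$. Since $Lt<T$, \eqref{e:identity} yields
\[
H_{Lt}(Y^{(k)})+H_{Lt}(e^{(k)})\ge8L\,\Gamma\Lambda\beta t-O(k^2\gamma).
\]
By \eqref{e:size}, one of the two periods has size at $Lt$ at least $4L\Gamma\Lambda\beta t-\rho\beta t\ge2\Gamma\Lambda\beta Lt$. Take $G=2\Gamma\Lambda$ and $t'=Lt$.

In both cases $G\ge G_0=\min\{2,(1-\rho)^{-1}\}$. The new cost is $O(k\gamma)=O(G^8\gamma)$, which is at most $G^A\gamma$ for large $A$.
\end{proof}

For a random word $\omega$ and an interval $J=(a,b]$ in its domain, define the \emph{hidden entropy}
\[
\hid(J)=H\bigl(\omega|_J\bigm|[X(\omega|_J)]_b\bigr)\in[0,b-a].
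\]
Iterating the amplification shows that a very regular word has very little hidden entropy, with polynomial dependence.

\begin{proposition}\label{p:rigid}
There is $A_1$ with the following property. Let $\beta\in(0,1]$ and $\eta\ge1$, and let $\omega\in\cB^{(0,T]}$ be $\eta$-regular with step $n_0$. If $\hid((0,n_0])\ge\beta n_0$ and $T\ge(2/\beta)^{A_1}n_0$, then $\eta>(\beta/2)^{A_1}n_0$.
\end{proposition}
\begin{proof}
Put $\beta_0=\beta/2$ and suppose that $\eta\le\beta_0^{A_1}n_0$, with $A_1$ large. Begin with the period $\xi^*=\xi$ starting at $0$, which has cost zero. By \eqref{e:regular}, its size at $n_0$ is at least
\[
H\bigl(\omega|_{(0,n_0]}\bigm|[X(\omega)]_T\bigr)\ge\hid((0,n_0])-\eta-O(1)\ge\beta_0n_0.
\]
Apply Proposition \ref{p:amplify} repeatedly. After $i$ steps we have a period of size at least $\beta_it_i$ at some $t_i\in[n_0,L^in_0]$, with cost at most $\gamma_i$, where
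\[
\beta_i\ge G_0^i\beta_0\qquad\text{and}\qquad\gamma_i=(\beta_i/\beta_0)^A\eta.
\]
Necessarily $\beta_i\le1$. Hence $L^i\le\beta_0^{-\log L/\log G_0}$, and so $Lt_i<T$ if $A_1$ is large. Also $\gamma_i\le(\beta_i/2)^At_i$ if $A_1\ge2A$. Thus the proposition can always be applied once more. This is impossible, because $G_0^i\beta_0\le1$ for every $i$.
\end{proof}

\subsection{Finding a regular word}
It remains to locate a regular word inside a large pile.

\begin{proof}[Proof of Proposition \ref{p:main}]
Write $\log M_n=\varepsilon n$. We may assume that $n$ is large and $\varepsilon\ge1/\log n$. Let $\omega$ be uniformly distributed on a set of words realizing $M_n$, so that $\hid((0,n])=\varepsilon n$.

Let $J'=(a,t]$ and $J''=(t,b]$ be adjacent intervals. Let $\omega',\omega''$ be the corresponding restrictions of $\omega$, and put $X=X(\omega'\omega'')$. Then
\begin{align}
\hid(J'\cup J'')&=H(\omega'\mid[X]_t)-I(\omega';[X]_b\mid[X]_t)+H(\omega''\mid\omega',[X]_b)\notag\\
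&\le\hid(J')+\hid(J'')-I(\omega';[X]_b\mid[X]_t)+O(1).\label{e:subadd}
\end{align}
So for a suitable constant $C_0\ge0$, the function $f(J)=H(\omega|_J)+\hid(J)+C_0$ satisfies
\begin{equation}\label{e:defect}
f(J')+f(J'')-f(J'\cup J'')\ge I(\omega';\omega'')+I(\omega';[X]_b\mid[X]_t)\ge0.
\end{equation}

Put $\beta=\varepsilon/8$ and $Q=\lceil(2/\beta)^{A_1+1}\rceil$. Let $g$ be the largest integer with $Q^g\le n^{1/4}$. Since $Q$ is at most a power of $\log n$, we have $g\ge1$ and $g\gtrsim\log n/\log Q$. Set $l_i=D\lceil\sqrt n\rceil Q^i$ for $0\le i\le g$. Let $n'$ be the largest multiple of $l_g$ not exceeding $n$, and let $\mathcal J_i$ be the partition of $(0,n']$ into intervals of length $l_i$.

The sums $\sum_{J\in\mathcal J_i}f(J)$ are non-increasing in $i$ and lie in $[0,3n]$. So for some $1\le i\le g$, the numbers
\[
\operatorname{def}(J)=\sum_{J'\in\mathcal J_{i-1},\,J'\subset J}f(J')-f(J)\ge0\qquad(J\in\mathcal J_i)
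\]
have sum at most $3n/g$. Let $\overline{\hid}(J)$ be the sum of $\hid(J')$ over the same subintervals $J'$. By \eqref{e:subadd},
\[
\sum_{J\in\mathcal J_i}\overline{\hid}(J)\ge\varepsilon n-O(n^{3/4})\ge\varepsilon n/2.
\]
Hence some $J\in\mathcal J_i$ satisfies
\[
\overline{\hid}(J)\ge\frac{\varepsilon}{4}\,l_i+\frac{\varepsilon g}{12}\operatorname{def}(J).
\]
Write $n_0=l_{i-1}$. Since $\hid(J')\le n_0$ for each of the $Q$ subintervals of $J$, two things follow. First, $\operatorname{def}(J)\le\eta$, where $\eta=12Qn_0/(\varepsilon g)\ge1$. Second, at least $\beta Q$ of the subintervals have $\hid(J')\ge\beta n_0$.

Restrict $\omega$ to the part of $J$ which begins with the first such subinterval, and relabel this part as $(0,T]$. Then $T\ge\beta Qn_0\ge(2/\beta)^{A_1}n_0$. By subadditivity of $f$, the left side of \eqref{e:defect} is at most $\operatorname{def}(J)$ whenever $J'$ and $J''$ are adjacent unions of subintervals of $J$. So the restricted word is $\eta$-regular with step $n_0$. Proposition \ref{p:rigid} gives
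\[
\frac{12Q}{\varepsilon g}>(\beta/2)^{A_1}.
\]
Therefore $\log n\lesssim g\log Q\lesssim\varepsilon^{-2A_1-3}$, which is the claim with $c=1/(2A_1+3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slice}]
Each coordinate projection of $F$ is a proper closed subset of the circle. Since periodic points are dense, we can choose a point $x_0$, fixed by multiplication by some $m^j$, whose coordinates lie outside the respective projections. Then $F-x_0$ is $\times m^j$-invariant, and is represented by a compact set $F'\subset(0,1)^d$.

Let $\bar m$ be a large power of $m^j$, and let $\cB$ be the set of first digit vectors of points of $F'$ in base $\bar m$. Then $\cB\subset\{0,\dots,\bar m-2\}^d$. Also $\#\cB<\bar m$, because $\dimuB F'<1$. By invariance, every digit vector of every point of $F'$ belongs to $\cB$. We may assume that $\#\cB\ge2$.

The part of $F'$ in a slab of width $O(\bar m^{-n})$ normal to $\theta$ is covered by $O(M_n)$ cubes of side $\bar m^{-n}$, where $M_n$ is defined in base $\bar m$. Since $F$ is covered by $2^d$ translates of $F'$, the theorem follows from Proposition \ref{p:main}.
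\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ifs}]
We may assume $\#\mathcal D\ge2$. Let $\theta\in\R^d$ be a Diophantine basis of the group generated by $\mathcal D$, and write $\mathcal D=\theta\cdot\mathcal A$ with $\mathcal A\subset\Z^d$. Let $\widehat K$ be the attractor of the maps $x\mapsto x/m+a$, $a\in\mathcal A$. Then $K=\theta\cdot\widehat K$, and $F=\widehat K\bmod\Z^d$ is closed and $\times m$-invariant.

Some iterates of this system contain strongly separated subsystems with similarity dimension arbitrarily close to $\dimuB\widehat K$. By \eqref{e:dio}, their images under $\theta$ are exponentially separated. Hochman's theorem gives $\dimH K\ge\min\{1,\dimuB\widehat K\}$, so $\dimuB F<1$.

Distinct $n$-fold compositions on $\R$ lift to maps with distinct translation parts in $m^{1-n}\Z^d$. So a ball of radius $m^{-n}$ meets the images of $\widehat K$ under only $O(1)$ of the lifted maps. For the compositions counted by $\Mn$, these images lie in a single slab of width $O(m^{-n})$. As $\widehat K$ is covered by finitely many translates of $F$, Theorem \ref{t:slice} gives the bound on $\Mn$. The last assertion follows from \eqref{e:brt}.
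\end{proof}

\section{Self-similar sets with many overlaps}\label{s:examples}
\subsection{Lower bounds from local copies}
Write $z=1/m$. The attractor with digit set $\mathcal D$ consists of the sums $\sum_{j\ge0}b_jz^j$ with $b_j\in\mathcal D$. We need three simple facts.

\begin{lemma}\label{l:tools}\leavevmode
\begin{enumerate}
\item[(i)] Let $\tau$ be irrational, and let $\mathcal A\subset\Z^2$ have distinct residues modulo $m$. The attractor with digits $\{a+\tau b:(a,b)\in\mathcal A\}$ has dimension $\min\{1,\log_m\#\mathcal A\}$.
\item[(ii)] Let $\cN$ be a set of positive integers which contains every $2^k$ and avoids every interval $(2^k,\frac432^k)$, $k\ge0$. Put $\tau=\sum_{N\in\cN}z^N$. Then $(1,\tau)$ is Diophantine.
\item[(iii)] Let $K'\subset\R$ be compact. Suppose that for infinitely many $n$ there are $x_n\in\R$ and $w_n\ge n\phi(z^n)$ such that $x_n+z^nK'$ lies within $O(z^{n+w_n})$ of $K$. Then $\dimA^\phi K\ge\dimH K'$.
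\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the translation parts of distinct words of length $n$ differ by $z^{n-1}(a+\tau b)$, where $(a,b)\in\Z^2\setminus\{0\}$ and $|b|\le Cm^n$. Let $q$ be a large continued fraction denominator of $\tau$, and let $n$ be maximal with $Cm^n<q$. Then $|a+\tau b|\ge1/(2q)\gtrsim z^n$. So the system is exponentially separated and Hochman's theorem applies; compare \cite[Theorem 1.6]{Hoc}.

For (ii), let $\tau_k$ be the sum over $N\le2^k$, so that $z^{2^{k+1}}\le\tau-\tau_k\le2z^{(4/3)2^k}$. Given integers $a$ and $b\ne0$, take the least $k$ with $m^{2^k/3}\ge4|b|$. If $a+b\tau_k\ne0$, then $|a+b\tau|\ge z^{2^k}/2$. Otherwise $|a+b\tau|\ge z^{2^{k+1}}$. In both cases $|a+b\tau|\gtrsim|b|^{-12}$.

For (iii), put $w=n\phi(z^n)$, which tends to infinity. The points of $K$ approximating $x_n+z^nK'$ lie in $O(1)$ balls of radius $z^n$ centred in $K$. One of these balls satisfies $N_{z^{n+w}}(K\cap B(x,z^n))\gtrsim N_{z^w}(K')$.
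\end{proof}

\subsection{Sharpness of the overlap bound}
Let $p(n)$ be the least power of $3$ with $\frac23p(n)>\log_2(2n)$, so that $p(n)$ is comparable to $\log n$. Since $2$ is a primitive root modulo every power of $3$, the powers $2^k\le2n$ are distinct and non-zero modulo $p(n)$.

\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
The digit set is Diophantine by Lemma \ref{l:tools}(ii), and $\dimH K\le\log_m3<1$. Let $J=p(n)\Z\cap[0,n)$. The integers $j+2^k<n$ with $j\in J$ are distinct and lie outside $J$.

For $J'\subset J$, form a word indexed by $[0,n)$ as follows. Place $\tau$ at each $j\in J'$. Place $1$ at each $j+2^k<n$ with $j\in J\setminus J'$. Place $0$ everywhere else. The translation part of this word is
\[
\sum_{j\in J}\ \sum_{k:\,j+2^k<n}z^{j+2^k}+\sum_{j\in J'}\ \sum_{k:\,j+2^k\ge n}z^{j+2^k}.
\]
The first sum does not depend on $J'$. The second is at most $\sum_{i\ge n}(1+\log_2i)z^i\lesssim z^n\log n$. These translation parts belong to $K$, and they are distinct because $\tau$ is irrational. Hence $\Mn\gtrsim2^{n/p(n)}/\log n$.
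\end{proof}

\begin{remark}\label{r:brt}
After rescaling, the example in \cite[\S4.3]{BRT} has digits $0$, $1$ and $\sum_{N\in\cN}z^N$. Here $0\in\cN$, and the defining recursion gives $\#(\cN\cap[0,n])\lesssim\log n$. A greedy choice produces $J\subset[0,n)$ with $\#J\gtrsim n/(\log n)^2$ such that the sums $j+N<n$ are distinct. The argument above then gives $\log\Mn\gtrsim n/(\log n)^2$ for that example.
\end{remark}

To make such a pile visible to the $\phi$-Assouad dimension, we arrange for all its free choices to reappear in one short range of scales.

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
Choose large integers $n_1<n_2<\cdots$, each three times a power of two, with $p_i=p(n_i)>n_{i-1}$. Let $w_i$ be the largest multiple of $p_i$ not exceeding $n_i/(12p_i)$, so that $w_i\gtrsim n_i/\log n_i$. Put
\[
\cN_i=\{n_i-aw_i+a:0\le a<p_i\}\subset(\tfrac{11}{12}n_i,n_i],\qquad\cN=\{2^k:k\ge0\}\cup\bigcup_i\cN_i.
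\]
Let $m=10$, $\tau=\sum_{N\in\cN}z^N$ and $\mathcal D=\{0,1,2,3\}+\tau\{0,1\}$. By Lemma \ref{l:tools}(ii), $\mathcal D$ is Diophantine, and $\dimH K\le\log_{10}8$.

Fix $i$, write $n,p,w$ for $n_i,p_i,w_i$, and let $J=p\Z\cap[0,pw)$. Consider the sums $j+N$ with $j\in J$ and $N\in\cN$. They have two properties.

First, each integer $l<2n$ has at most three representations $l=j+N$. Indeed, $N\equiv l\pmod p$. There is at most one such $N$ among the powers of two up to $2n$, one in $\cN_i$, and one in the earlier sets $\cN_{i'}$, which lie below $p$.

Second, each $j\in J$ has exactly one sum $\iota(j)$ in $[n,n+w)$, and $\iota\colon J\to[n,n+w)\cap\Z$ is a bijection. Indeed, elements of $\cN\setminus\cN_i$ are at most $2n/3$ or at least $4n/3$, so they give no such sum. Write $j=aw+j_0$ with $0\le j_0\le w-p$. The sum of $j$ and $n-a'w+a'$ is $n+(a-a')w+j_0+a'$. It lies in $[n,n+w)$ exactly when $a'=a$, and then it equals $n+j_0+a$.

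For $J'\subset J$ and $0\le l<n$, place at $l$ the digit
\[
\#\{(j,N)\in(J\setminus J')\times\cN:j+N=l\}+\tau\mathbf 1_{J'}(l)\in\mathcal D.
\]
This word has translation part $x_n+\sum_{j\in J'}z^{\iota(j)}+O(z^{n+w})$, where $x_n$ does not depend on $J'$. We may continue it with arbitrary digits from $\mathcal D$. Hence $x_n+z^nK'$ lies within $O(z^{n+w})$ of $K$, where $K'$ has digits $\{0,\dots,4\}+\tau\{0,1\}$.

By Lemma \ref{l:tools}(i), $\dimH K'=1$. If $c_0$ is small enough, then $n_i\phi(z^{n_i})\le w_i$ for all large $i$, and Lemma \ref{l:tools}(iii) completes the proof.
\end{proof}

\subsection{A set with no single rate window}
\begin{proof}[Proof of Theorem \ref{t:window}]
Put $N_k=2^{2^k}$, $P_k(x)=\prod_{i=1}^k(1-x^{N_i})$ and $\tau_k=P_k(z)$. The polynomial $P_k$ has coefficients in $\{-1,0,1\}$ and degree less than $2N_k$. Moreover $0<\tau_k-\tau\le2z^{N_{k+1}}$. So $\tau$ is irrational, and $\dimH K=\log_{11}4$ by Lemma \ref{l:tools}(i).

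\emph{Lower bound.}
Write $p=2N_k$, $N=N_{k+1}$ and $n=n_k=pN$. Fix bits $\epsilon_j\in\{0,1\}$ for $0\le j<N/2$, and define polynomials
\[
\epsilon(x)=\sum_j\epsilon_jx^j,\qquad
b(x)=\sum_{i=0}^{p-1}\ \sum_{j:\ (j\bmod p)\le i}\epsilon_jx^{iN+j},\qquad
g(x)=\sum_{i=0}^{p-1}\ \sum_{j:\ (j\bmod p)=i}\epsilon_jx^{iN+j}.
\]
Then $b$ has coefficients in $\{0,1\}$ and degree less than $n$, and
\[
(1-x^N)\,b(x)=g(x)-x^n\epsilon(x).
\]
The exponents occurring in $g$ are at least $p$ apart, and are smaller than $n-p$.

Write $P_k=P^+-P^-$, where $P^\pm$ have coefficients in $\{0,1\}$ and disjoint supports. Let $a(x)$ be obtained from $g(x)$ by replacing each term $\epsilon_jx^l$ with $x^l\bigl((1-\epsilon_j)P^+(x)+\epsilon_jP^-(x)\bigr)$. Then $a$ has coefficients in $\{0,1\}$ and degree less than $n$, and $a+P_kg$ does not depend on the bits. Therefore
\[
a(z)+\tau_{k+1}b(z)=x_n-z^n\tau_k\,\epsilon(z),
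\]
with $x_n$ independent of the bits. Since $N_{k+2}\ge n+N$, replacing $\tau_{k+1}$ and $\tau_k$ by $\tau$ causes an error $O(z^{n+N})$.

The number $a(z)+\tau b(z)$ is the translation part of a word of length $n$, which we may continue arbitrarily. So $x_n+z^nK'$ lies within $O(z^{n+N/2})$ of $K$, where $K'$ has digits $\{0,1\}+\tau\{-1,0,1\}$. By Lemma \ref{l:tools}, for every dimension function $\phi$,
\begin{equation}\label{e:lower}
n_k\phi(z^{n_k})\le N_{k+1}/2\ \text{ for infinitely many }k\quad\Longrightarrow\quad\dimA^\phi K\ge\log_{11}6.
\end{equation}
The hypothesis holds for all sufficiently rapidly decaying $\phi$, so $\dimA K>\dimH K$. Thus the weak separation condition fails, and $\dimA K=1$ by \cite[Theorem 1.3]{FHOR}.

\emph{Upper bound.}
Let $n,w>0$ be real numbers with $n+w\le N_{k+3}$. We have
\[
\tau=\tau_k(1-z^{N_{k+1}})(1-z^{N_{k+2}})+O(z^{n+w}).
\]
So $K$ lies within $O(z^{n+w})$ of the attractor with the ten digits $\{0,1\}+\tau_k\{-2,\dots,2\}$. These digits are bounded uniformly in $k$ and belong to $z^{2N_k}\Z$. A ball of radius $O(z^n)$ therefore meets $O(m^{2N_k})$ distinct cylinders of level $\lfloor n\rfloor$ of this attractor. Each cylinder is covered by $O(10^w)$ balls of radius $z^{n+w}$. Hence
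\begin{equation}\label{e:upper}
\sup_xN_{z^{n+w}}\bigl(K\cap B(x,z^n)\bigr)\lesssim m^{2N_k}10^w.
\end{equation}

\emph{Conclusion.}
Suppose $\dimA^\phi K<\log_{11}6$, and fix $\alpha>0$. The function $w(n)=n\phi(z^n)/\alpha$ is increasing and is $O(n)$. By \eqref{e:lower}, for all large $k$ and all $n\in[n_k,n_{k+1}]$ we have $w(n)\ge N_k^2/(2\alpha)$. For the same $n$, we have $n+w(n)=O(N_{k+2}^{3/2})$, which is at most $N_{k+3}$ for large $k$. So \eqref{e:upper} applies with $N_k=o(w(n))$, and gives $\dimA^{\phi/\alpha}K\le\log_{11}10$.
\end{proof}

\end{document}
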